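# A proof of Anderson's two-variable refinement of the Stark conjecture for function fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 2004 G. W. Anderson conjectured that the Stark units of a global function field are governed by two-variable algebraic functions, with prescribed orders and leading coefficients along all twists of the diagonal. He proved this in genus zero. We prove it for every global function field. The functions are explicit products of determinants that compare a moving discrete subspace of the adeles with fixed compact open subspaces.

## 1. Introduction

### 1.1. Previous results

The abelian rank one Stark conjecture for function fields is a theorem of Deligne (see [Ta]) and of Hayes [H]. Examples of Coleman [C] and Thakur [Th] suggested that Stark units come from functions of two variables, the second variable recording the split place. Such functions were studied in [A92, A94] and applied to transcendence in [ABP].

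Anderson [A06] formulated a conjecture describing these functions over an arbitrary global function field. He showed that it implies the Stark conjecture, with an explicit recipe for the Stark unit, and he proved it in genus zero. To my knowledge it has remained open in positive genus. In related work, Ding [Di] describes the principal horospherical divisors on moduli of toy shtukas and their pullbacks to moduli of shtukas. This is close in spirit to formula (A) below; we do not use his results.

We prove Anderson's conjecture in every genus and every characteristic.

### 1.2. Statement

The following notions are Anderson's. We spell out the normalisations so that the theorem can be read on its own.

Let $k$ be the function field of a smooth, projective, geometrically connected curve $C$ over $\mathbb F_q$. Let $\mathbb A$ be its adele ring, and write the idele norm as $\|a\|=q^{\nu(a)}$. Let $\rho:\mathbb A^\times\to\operatorname{Gal}(k^{ab}/k)$ be the reciprocity map sending uniformisers to geometric Frobenius elements. Thus $\rho(a)$ acts on $\bar{\mathbb F}_q$ by $c\mapsto c^{\|a\|}$.

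**Coleman units.** Let $\mathbb K$ be the perfect closure of $k^{ab}$, and put
$$D=\mathbb K\otimes_{\bar{\mathbb F}_q}\mathbb K,\qquad \Omega=\operatorname{Frac}D .$$
The ring $D$ is a perfect domain, so exponents in $\mathbb Z[1/q]$ make sense in $\Omega^\times$. An idele $a$ acts on $D$ by
$$\theta_a(x\otimes y)=\rho(a)(x)\otimes y^{\|a\|}.$$
We write $\varphi^{(a)}=\theta_a(\varphi)$. Let $\Delta$ be the kernel of the multiplication map $D\to\mathbb K$. The maximal ideals $\theta_a(\Delta)$ are the *twisted diagonals*.

A *Coleman unit* is an element of $\Omega^\times$ that is fixed by the diagonal action of $\operatorname{Gal}(k^{ab}/k)$ and is a unit at every maximal ideal of $D$ other than the twisted diagonals.

**Leading coefficients.** Fix a nonzero differential $\omega$ of $k$ and a separating element $t\in k$. Put
$$\varepsilon=\big((\omega/dt)\otimes1\big)\,(t\otimes1-1\otimes t).$$
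Let $R_0$ be the local ring of $k^{ab}\otimes_{\bar{\mathbb F}_q}k^{ab}$ at the diagonal. It is a directed union of discrete valuation rings with common uniformiser $\varepsilon$. Hence it is a discrete valuation ring, with residue field $k^{ab}$. Its perfection is $D_\Delta$.

Every $\varphi\in\Omega^\times$ is therefore uniquely a product $\varepsilon^{\operatorname{ord}\varphi}\,u$ with $\operatorname{ord}\varphi\in\mathbb Z[1/q]$ and $u\in D_\Delta^\times$. Let $\operatorname{lead}\varphi\in\mathbb K^\times$ be the residue of $u$. It does not depend on $t$.

**The Catalan symbol.** For $x,y\in\mathbb A$ let $\langle x,y\rangle\in\mathbb F_q$ be the sum over all places of $\operatorname{tr}\operatorname{Res}(xy\omega)$. Then $k^\perp=k$. Let $\mu$ be the Haar measure with $\mu(\mathbb A/k)=1$. Define $\lambda_0:\mathbb F_q\to\mathbb Z$ by $\lambda_0(0)=1$, $\lambda_0(1)=-1$, and $\lambda_0=0$ elsewhere.

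For a locally constant, compactly supported function $\Phi:\mathbb A\to\mathbb Z[1/q]$, the *rational Fourier transform* and the *Catalan symbol* are
$$\tilde\Phi(y)=\int\Phi(x)\lambda_0(\langle x,y\rangle)\,d\mu(x),\qquad \operatorname{Cat}(\Phi)=\prod_{x\in k^\times}x^{\Phi(x)+\tilde\Phi(x)}\in\mathbb K^\times .$$
Throughout, $W$ denotes a compact open $\mathbb F_q$-subspace of $\mathbb A$. From the definition,
$$\widetilde{\mathbf 1_{v+W}}(y)=\mu(W)\,\mathbf 1_{W^\perp}(y)\,\lambda_0(\langle v,y\rangle). \tag{1}$$
So the product defining $\operatorname{Cat}(\Phi)$ is finite, with exponents in $\mathbb Z[1/q]$.

> **Theorem (Anderson's conjecture).** Let $\Phi:\mathbb A\to\mathbb Z[1/q]$ be locally constant and compactly supported, with $\Phi(0)=0$ and $\int\Phi\,d\mu=0$. There is a unique Coleman unit $\varphi_\Phi$ such that, for every $a\in\mathbb A^\times$,
> $$\operatorname{ord}\varphi_\Phi^{(a)}=\sum_{x\in k}\Phi(a^{-1}x), \tag{A}$$
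> $$\operatorname{lead}\varphi_\Phi^{(a)}=\prod_{x\in k^\times}x^{\Phi(a^{-1}x)+\|a\|\tilde\Phi(ax)} . \tag{B}$$

The unit is given explicitly by (8) and (9) below, and it does not depend on $\omega$. As a consequence, the conditional recipe for the Stark unit in [A06] holds unconditionally.

### 1.3. Method

Our argument has parallels with the method by which Anderson and Pablos Romo [AP], following Tate, prove reciprocity laws on curves. They compare commensurable subspaces by finite determinants, and use the global functions as a complement to a compact open subspace. They work over an artinian ring, so that residues appear as infinitesimal terms.

Here the global functions are replaced by the sections of a rank one shtuka. Away from the twisted diagonals, these sections are transversal to every $W$, and so they produce nonzero determinants (§§4–5). On the diagonal the determinants can vanish. A residue computation over $k^{ab}[\varepsilon]/(\varepsilon^2)$ then gives their leading terms (§6).

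The transversality argument is a variant of Drinfeld's vanishing lemma [Dr, M]. Treating a shtuka as a subspace that is almost stable under Frobenius is the viewpoint of [A94] and [Di].

## 2. Framed line bundles

For an $\mathbb F_q$-algebra $R$, put
$$C_R=C\times\operatorname{Spec}R,\qquad k_R=k\otimes_{\mathbb F_q}R,\qquad \mathbb A_R=\varprojlim_W\,(\mathbb A/W)\otimes_{\mathbb F_q}R .$$
Let $\sigma$ denote the $q$-th power map of $R$ and the maps it induces.

If $F$ is an algebraically closed field, the closed points of $C_F$ are of two kinds. Those of the first kind lie over closed points of $C$, and $\mathbb A_F$ is the restricted product of the local fields at these points. The others are the closed points of $\operatorname{Spec}k_F$, which correspond to the $\mathbb F_q$-embeddings $k\to F$. The ring of $\sigma$-invariants of $\mathbb A_F$ is $\mathbb A$.

A *framed line bundle* over $R$ is a line bundle $\mathcal L$ on $C_R$ with compatible trivialisations on $Z\times\operatorname{Spec}R$ for all finite subschemes $Z\subset C$. Such an object has no nontrivial automorphisms. The isomorphism classes form a group $J(R)$, which we write additively. A homomorphism $h:R\to R'$ induces $h:J(R)\to J(R')$.

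Put $M(\mathcal L)=H^0(\operatorname{Spec}k_R,\mathcal L)$. The framing gives an expansion map $M(\mathcal L)\to\mathbb A_R$. When $R$ is a field this map is injective, and we treat it as an inclusion. We study the maps
$$M(\mathcal L)\longrightarrow(\mathbb A/W)\otimes R, \tag{2}$$
whose formation commutes with base change.

For a divisor $E$ on $C$, let $\mathbb A(E)$ be the space of adeles with poles bounded by $E$. When $W=\mathbb A(E)$, the kernel and cokernel of (2) are $H^0(C_R,\mathcal L(E))$ and $H^1(C_R,\mathcal L(E))$. Every $W$ contains some $\mathbb A(E)$ with finite codimension. Hence the cokernel of (2) is always a finitely generated $R$-module.

Put $e(W)=\log_q\mu(W)$. When $R$ is a field, Riemann–Roch gives
$$\dim\ker-\dim\operatorname{coker}=\deg\mathcal L+e(W) \tag{3}$$
for the map (2). Moreover, for fixed $W$ the map is surjective once $\deg\mathcal L$ is large.

We use two kinds of framed line bundles.

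* For an idele $a$, let $[a]$ be $\mathcal O(\operatorname{div}a)$, framed by multiplication by $a$. It has degree $-\nu(a)$, it is fixed by $\sigma$, and $M(\mathcal L+[a])=aM(\mathcal L)$. Over any field, $[a]=0$ if and only if $a\in k^\times$.
* For an $\mathbb F_q$-algebra homomorphism $\xi:k\to R$, the graph $\Gamma_\xi\subset C_R$ misses every $Z\times\operatorname{Spec}R$. So $[\xi]=\mathcal O(\Gamma_\xi)$ is framed by the section $1$. It has degree $1$. We have $\sigma[\xi]=[\sigma\circ\xi]$ and $M(\mathcal L-[\xi])\subset M(\mathcal L)$.

## 3. A chain of shtukas

Let $\iota:k\to k^{ab}$ be the inclusion. Fix an idele $b$ with $\nu(b)=1$; one exists by F. K. Schmidt's theorem. The next lemma is the class field theory of Lang and Rosenlicht [S]. We include the proof to fix the signs.

**Lemma 1.** There is $\mathcal U\in J(k^{ab})$ of degree $0$ such that
$$\sigma\mathcal U=\mathcal U+[\iota]+[b],\qquad \rho(a)\,\mathcal U=\mathcal U-[a]+\nu(a)[b]\quad(a\in\mathbb A^\times).$$

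*Proof.* The degree zero part of $J$ is the inverse limit of the generalised Jacobians $J^0_Z$, for $Z\ne\emptyset$. By Lang's theorem, $\sigma-1$ is a finite étale isogeny of $J_Z^0$ with kernel $J_Z^0(\mathbb F_q)$. So the first equation has a finite nonempty set of solutions in each $J^0_Z(k^{sep})$. Choose a compatible system $\mathcal U=(\mathcal U_Z)$ of solutions.

The map $\tau\mapsto\tau\mathcal U_Z-\mathcal U_Z$ is a continuous homomorphism $\operatorname{Gal}(k^{sep}/k)\to J_Z^0(\mathbb F_q)$. Hence $\mathcal U$ is defined over $k^{ab}$. The homomorphism is unramified outside $Z$, because $[\iota]+[b]$ extends to a morphism $C\setminus Z\to J_Z^0$.

Let $\pi$ be a uniformiser at a place of degree $d$ outside $Z$. Reduce the first equation at this place and iterate it $d$ times. This shows that the arithmetic Frobenius $\rho(\pi^{-1})$ translates $\mathcal U_Z$ by $[\pi]+d[b]$. So the second equation holds at level $Z$ for ideles supported at one place outside $Z$. By weak approximation these generate a dense subgroup of $\mathbb A^\times/k^\times$, and the equation follows by continuity. ∎

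Let $i_1,i_2:\mathbb K\to D$ be the inclusions of the two factors, and put $\xi=i_1\iota$ and $\eta=i_2\iota$. For $n\in\mathbb Z$ define
$$\mathcal M_n=i_1\mathcal U-\sigma^n i_2\mathcal U+n[b]\in J(D).$$
It has degree $-n$. Lemma 1 gives
$$\sigma\mathcal M_n-\mathcal M_n=[\xi]-\sigma^n[\eta], \tag{4}$$
$$\mathcal M_{n+1}=\mathcal M_n-\sigma^n[\eta]=\sigma\mathcal M_n-[\xi], \tag{5}$$
$$\theta_a\mathcal M_n=\mathcal M_{n+\nu(a)}-[a]. \tag{6}$$
The diagonal action of $\operatorname{Gal}(k^{ab}/k)$ fixes $\mathcal M_n$, because it translates both copies of $\mathcal U$ by the same element of $J(\mathbb F_q)$.

Write $M_n=M(\mathcal M_n)$ over whichever $D$-algebra is being considered. Over a perfect field, (5) gives
$$M_{n+1}\subset M_n\cap\sigma M_n. \tag{7}$$

## 4. Transversality

In this section $h:D\to F$ is a homomorphism to an algebraically closed field, and all objects are base changed along $h$.

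**Lemma 2.** If some $M_n\subset\mathbb A_F$ contains a nonzero element of $\mathbb A$, then $\ker h$ is a twisted diagonal.

*Proof.* Let $c\in\mathbb A$ be the expansion of a nonzero section $s\in M_n$. Since $s$ has finitely many zeros and poles, $c$ is invertible in $\mathbb A_F$. Its inverse is fixed by $\sigma$, so $c$ is an idele.

We have $\operatorname{div}s=\operatorname{div}c+B$, where $B$ is an effective divisor on $\operatorname{Spec}k_F$. The section $s$ gives an equality $\mathcal M_n=[c]+[B]$, with $[B]$ defined by additivity. A divisor on $\operatorname{Spec}k_F$ is determined by its framed bundle, since $M([B])$ is the corresponding fractional ideal. So (4) gives an equality of divisors
$$\sigma B-B=\xi-\sigma^n\eta .$$

The group $\sigma^{\mathbb Z}$ acts freely on the embeddings $k\to F$. Summing coefficients over an orbit shows that $\xi=\sigma^{n+r}\eta$ for some integer $r$. Since $\sigma-1$ is injective on divisors and $B$ is effective, we get $r\ge0$ and $B=\sum_{j=n}^{n+r-1}\sigma^j\eta$. By (5), $\mathcal M_{n+r}=[c]$ over $F$. Comparing degrees gives $\nu(c)=n+r$.

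Put $h'=h\circ\theta_c$. By (6), $h'\mathcal M_0=0$. By (4), the embeddings $h'i_1$ and $h'i_2$ of $\mathbb K$ agree on $k$. They also agree on $\bar{\mathbb F}_q$. As $\mathbb K/k$ is normal, $h'i_1=h'i_2\circ\tau$ for some $\tau\in\operatorname{Gal}(k^{ab}/k\bar{\mathbb F}_q)$.

By class field theory, $\tau=\rho(a)$ with $\nu(a)=0$. Lemma 1 now gives $0=h'\mathcal M_0=-[a]$. Hence $a\in k^\times$ and $\tau=1$. Thus $\ker h'=\Delta$ and $\ker h=\theta_c(\Delta)$. ∎

**Proposition 3.** Suppose that $\ker h$ is not a twisted diagonal. Then for all $n$ and $W$, the map $M_n\to(\mathbb A/W)\otimes F$ is injective or surjective.

*Proof.* Fix $W$. Let $N_n\subset\mathbb A_F$ be the kernel and $c_n$ the dimension of the cokernel. Suppose $N_n\neq0$.

If $\sigma N_n=N_n$, then by Lang's theorem the finite-dimensional space $N_n$ has a basis of $\sigma$-fixed vectors. This contradicts Lemma 2. So $\sigma N_n\ne N_n$.

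By (7), $N_{n-1}$ contains $N_n+\sigma^{-1}N_n$. Hence $\dim N_{n-1}\ge\dim N_n+1$, and (3) gives $c_{n-1}\ge c_n$. Since $N_{n-1}\neq0$, we may repeat the argument, and obtain $c_m\ge c_n$ for all $m\le n$. But $\deg\mathcal M_m=-m$, so $c_m=0$ for $m\ll0$. Therefore $c_n=0$. ∎

## 5. Construction of the unit

Put $n(W)=e(W)+1$, and let $Q_W$ be the cokernel of $M_{n(W)}\to(\mathbb A/W)\otimes D$. Over any field, the index (3) of this map is $-1$.

**Lemma 4.** Let $\mathfrak p$ be a prime of $D$ that is not a twisted diagonal, and let $F$ be its residue field. Then $Q_W\otimes F$ is one-dimensional, and every nonzero $v\in\mathbb A/W$ has nonzero image in it.

*Proof.* We may pass to an algebraic closure of $F$. A map of index $-1$ is not surjective, so by Proposition 3 it is injective, with one-dimensional cokernel.

Now keep $n=n(W)$ and replace $W$ by $W+\mathbb F_qv$. The index becomes $0$, so the map is bijective. This says that $v$ spans $Q_W\otimes F$. ∎

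Take $\mathfrak p=0$. We obtain a nonzero $\Omega$-linear functional
$$f_W:(\mathbb A/W)\otimes\Omega\to\Omega$$
that kills $M_{n(W)}$. It is unique up to a scalar, and $f_W(v)\ne0$ for all nonzero $v\in\mathbb A/W$.

The values of $f_W$ are determinants. Take $E$ so large that $W\subset\mathbb A(E)$ and $H^1(C_\Omega,\mathcal M_{n(W)}(E))=0$. Let $s_1,\dots,s_N$ be a basis of $H^0(C_\Omega,\mathcal M_{n(W)}(E))$. Then $\mathbb A(E)/W$ has dimension $N+1$, and up to a common scalar
$$f_W(v)=\det(s_1,\dots,s_N,v)\qquad(v\in\mathbb A(E)/W). \tag{8}$$
In the language of [AP], projection along $M_{n(W)}$ defines a morphism in the determinant groupoid between the scalar extensions of $W+\mathbb F_qv$ and $W+\mathbb F_qv_0$. It sends $v$ to $(f_W(v)/f_W(v_0))\,v_0$.

Given $\Phi$ as in the Theorem, choose $W$ such that $\Phi$ is invariant under translation by $W$. Define
$$\boxed{\ \varphi_\Phi=\prod_{0\ne v\in\mathbb A/W}f_W(v)^{\Phi(v)}\ \in\Omega^\times .\ } \tag{9}$$
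The product is finite. The hypotheses on $\Phi$ give $\sum_{v\ne0}\Phi(v)=0$, so rescaling $f_W$ does not change it.

**Lemma 5.** The product (9) does not depend on $W$.

*Proof.* It suffices to compare $W$ with a subspace $W'$ of codimension one. Write $W=W'+\mathbb F_qw$ and $n=n(W)$. Scale $f=f_{W'}$ so that $f(w)=1$.

The functional $f$ kills $M_{n-1}$, and the linear functional $\sigma f\sigma^{-1}$ kills $\sigma M_{n-1}$. By (7), their difference kills $M_n$. On $v\in\mathbb A/W'$ this difference takes the value
$$f(v)^q-f(v)=\prod_{c\in\mathbb F_q}f(v+cw).$$
This is zero for $v=w$ and nonzero for $v\notin W$. So the difference is a valid choice of $f_W$. Since $\Phi$ vanishes on $W$, the two products (9) agree. ∎

**Proposition 6.** The element $\varphi_\Phi$ is a Coleman unit. For every idele $a$,
$$\varphi_\Phi^{(a)}=\varphi_{\Phi_a},\qquad\text{where }\Phi_a(x)=\Phi(a^{-1}x).$$

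*Proof.* We first record how $f_W$ specialises. Let $\mathfrak p$ be any prime of $D$, with residue field $F$, such that $Q_W\otimes F$ is one-dimensional. By Nakayama's lemma, $(Q_W)_{\mathfrak p}$ is cyclic. It has generic rank one over the domain $D_{\mathfrak p}$, so it is free of rank one. This proves:

> (∗) For such $\mathfrak p$, one can scale $f_W$ to take values in $D_{\mathfrak p}$ on $\mathbb A/W$, and to reduce to any prescribed nonzero functional on $Q_W\otimes F$.

If $\mathfrak p$ is not a twisted diagonal, then (∗) and Lemma 4 make every $f_W(v)$ with $v\ne0$ a unit at $\mathfrak p$. Hence $\varphi_\Phi$ is a unit at $\mathfrak p$.

The diagonal Galois action fixes $\mathcal M_{n(W)}$. It therefore changes $f_W$ only by a scalar, and fixes $\varphi_\Phi$.

Finally, $n(aW)=n(W)+\nu(a)$. By (6), $\theta_af_W\theta_a^{-1}$ kills $a^{-1}M_{n(aW)}$. So $v\mapsto\theta_a(f_W(v))$ is proportional to $v\mapsto f_{aW}(av)$. Substituting in (9) gives $\varphi_\Phi^{(a)}=\varphi_{\Phi_a}$. ∎

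## 6. Expansion along the diagonal

Regard $\iota$ as a point of $C_{k^{ab}}$. The value at $\iota$ of a function $x\in k$ is the element $x\in k^{ab}$. Over $\mathbb K$, its value at the point $\sigma^{-j}\iota$ is $x^{q^{-j}}$.

For a field $F\supset\bar{\mathbb F}_q$, the pairing extends bilinearly to $\mathbb A_F$. For rational functions $m,y$ on $C_F$, the residue theorem gives
$$\langle m,y\rangle=-\sum_{P\in\operatorname{Spec}k_F}\operatorname{Res}_P(my\omega), \tag{10}$$
where $P$ runs over closed points. Note that $\omega$ has no zeros or poles on $\operatorname{Spec}k_F$.

The bundle $\mathcal M_0$ and relation (4) for $n=0$ are defined over $R_0$, and $\mathcal M_0$ is trivial modulo $\varepsilon$. Put
$$A=R_0/(\varepsilon^2)=k^{ab}[\varepsilon]/(\varepsilon^2),$$
where the coefficient field is embedded by $i_2$.

**Lemma 7.** Let $m\in M_0$ be a section over $A$ that reduces to $x\in k$ modulo $\varepsilon$. Its expansion has the form $x+\varepsilon m_1$, where
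$$\langle m_1,z\rangle=xz\qquad\text{for all }z\in k .$$

*Proof.* The $q$-th power map of $A$ factors through $A/(\varepsilon)$, over which $\mathcal M_0$ is trivial. So $\sigma\mathcal M_0=0$ in $J(A)$, and (4) gives $\mathcal M_0=[\eta]-[\xi]$ there.

Away from the point $\iota$, this bundle is generated by $1$. Near $\iota$ it is generated by
$$\frac{t-\xi(t)}{t-\eta(t)}=1-\varepsilon\,\frac{(dt/\omega)(\iota)}{t-t(\iota)} .$$
Thus $m=x+\varepsilon m_1$, where $m_1$ is a rational function on $C_{k^{ab}}$. On $\operatorname{Spec}(k\otimes k^{ab})$ it has at most a simple pole at $\iota$ and no other pole, and $\operatorname{Res}_\iota(m_1\omega)=-x$. Now apply (10). ∎

Take $W$ so small that $k\cap W=0$ and $k+W\ne\mathbb A$. Put $H=k\cap W^\perp$ and $r=\dim H\ge1$. The space $H$ is dual to $\mathbb A/(k+W)$, so $\mu(W)=q^{-r}$ and $n(W)=1-r$. For $v\notin k+W$ put
$$P_v=\prod_{z\in H,\ \langle v,z\rangle=1}z\ \in k^\times .$$

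**Proposition 8.** The functional $f_W$ can be scaled so that both of the following hold.

1. If $v\notin k+W$, then $\operatorname{ord}f_W(v)=0$ and $\operatorname{lead}f_W(v)=P_v^{-q^{1-r}}$.
2. If $x\in k^\times$, then $\operatorname{ord}f_W(x)=1$ and $\operatorname{lead}f_W(x)=-x$.

*Proof.* First work over $D/\Delta=\mathbb K$. There $\mathcal M_0=0$, and (5) gives
$$\mathcal M_{1-r}=\sum_{j=1}^{r-1}[\sigma^{-j}\iota].$$
The functionals on $(\mathbb A/W)\otimes\mathbb K$ that kill $M_0=k_{\mathbb K}$ are the $\langle\cdot,y\rangle$ with $y\in H\otimes\mathbb K$.

Elements of $M_{1-r}$ can have arbitrary simple polar parts at the distinct points $\sigma^{-j}\iota$, $1\le j\le r-1$. By (10), $\langle\cdot,y\rangle$ kills $M_{1-r}$ exactly when $y$ vanishes at these points.

For a basis $z_1,\dots,z_r$ of $H$, the Moore determinant $\det(z_i^{q^{-j}})$, with $0\le j\le r-1$, is nonzero. Hence the admissible $y$ form a line, and exactly one of them satisfies $y(\iota)=1$. Fix this $y$. By (∗) we may scale $f_W$ to take values in $D_\Delta$ and to reduce to $\langle\cdot,y\rangle$.

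*Part 1.* The functional $\langle v,\cdot\rangle$ is nonzero on $H$. Let $H_0$ be its kernel. The polynomial $G(T)=\prod_{z\in H_0}(T-z)$ is monic and $\mathbb F_q$-linear of degree $q^{r-1}$, and $G(z)=\langle v,z\rangle P_v$ for $z\in H$. Taking $q^{r-1}$-th roots, we find $c_j\in\mathbb K$ with
$$z+\sum_{j=1}^{r-1}c_jz^{q^{-j}}=\langle v,z\rangle\,P_v^{q^{1-r}}\qquad(z\in H).$$
Extend this identity of functionals $\mathbb K$-linearly and evaluate it on $y$. The left side becomes $y(\iota)+\sum_j c_j\,y(\sigma^{-j}\iota)=1$. Thus $\langle v,y\rangle=P_v^{-q^{1-r}}$, as required.

*Part 2.* Lift $x$ to a section $m\in M_0$ over $R_0$. Its image in $(\mathbb A/W)\otimes R_0$ is $x+\varepsilon m'$, where $m'$ reduces modulo $\varepsilon$ to the image of the element $m_1$ of Lemma 7.

Since $1-r\le0$, we have $M_0\subset M_{1-r}$, so $f_W$ kills $m$. Therefore $f_W(x)=-\varepsilon f_W(m')$. By Lemma 7, the residue of $f_W(m')\in D_\Delta$ is
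$$\langle m_1,y\rangle=x\,y(\iota)=x\neq0 .$$
This proves Part 2. ∎

## 7. Proof of the Theorem

**Existence.** By Proposition 6, $\varphi_\Phi$ is a Coleman unit and $\varphi_\Phi^{(a)}=\varphi_{\Phi_a}$. A change of variables gives $\widetilde{\Phi_a}(x)=\|a\|\tilde\Phi(ax)$. So it suffices to prove (A) and (B) for $a=1$ and all $\Phi$.

Choose $W$ as in Proposition 8, small enough that $\Phi$ is $W$-invariant. The field $k$ injects into $\mathbb A/W$. Hence (9) and Proposition 8 give $\operatorname{ord}\varphi_\Phi=\sum_{x\in k^\times}\Phi(x)$. Since $\Phi(0)=0$, this is (A).

For (B), put $\Pi=\prod_{0\ne z\in H}z$ and $\kappa=-\Pi^{q^{-r}}$. We claim that
$$\operatorname{Cat}(\mathbf 1_{v+W})=\kappa\cdot\operatorname{lead}f_W(v)\qquad\text{for all }v\notin W. \tag{11}$$

Suppose first that $v\in x+W$ with $x\in k^\times$. Then $\langle v,\cdot\rangle$ vanishes on $H$. By (1), the left side of (11) is $x\,\Pi^{q^{-r}}=\kappa\cdot(-x)$, as required.

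Suppose next that $v\notin k+W$. Since $\prod_{c\in\mathbb F_q^\times}c=-1$, the product of the $z\in H$ with $\langle v,z\rangle\ne0$ is $-P_v^{\,q-1}$. So the product of the nonzero $z\in H$ with $\langle v,z\rangle=0$ is $-\Pi P_v^{\,1-q}$. By (1),
$$\operatorname{Cat}(\mathbf 1_{v+W})=\big(-\Pi P_v^{-q}\big)^{q^{-r}}=\kappa\,P_v^{-q^{1-r}} .$$
This proves (11).

Now raise (11) to the power $\Phi(v)$ and multiply over all nonzero $v\in\mathbb A/W$. The powers of $\kappa$ cancel because $\sum_{v\neq0}\Phi(v)=0$. We obtain $\operatorname{Cat}(\Phi)=\operatorname{lead}\varphi_\Phi$, which is (B).

**Uniqueness.** Let $\psi$ be the ratio of two solutions. By (A) and (B), $\psi-1$ vanishes at every twisted diagonal. Choose a finite extension $L\subset\mathbb K$ of $k\bar{\mathbb F}_q$ such that $\psi$ lies in the fraction field of the Dedekind domain $L\otimes_{\bar{\mathbb F}_q}L$.

For $i,j\ge0$, the ideal $\theta_{b^j}^{-1}(\Delta)$ contains $t^{q^i}\otimes1-1\otimes t$ if and only if $i=j$. So these ideals contract to infinitely many distinct nonzero primes of $L\otimes_{\bar{\mathbb F}_q}L$. The function $\psi-1$ vanishes at all of them. Hence $\psi=1$. ∎

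## 8. An example

As a check on the conventions, we recover the motivating example from the introduction of [A06].

Let $k=\mathbb F_q(T)$ and $\omega=dT$. Let $W$ consist of the integral adeles vanishing to order at least $2$ at $\infty$, so that $n(W)=0$. Let $v$ have components $1/T$ at $0$ and $1$ at $\infty$. Let $v_0$ have component $1/T$ at $\infty$. All other components are zero. Put $\Phi=\mathbf 1_{v+W}-\mathbf 1_{v_0+W}$.

Choose $X,Y\in k^{ab}$ with $X^{q-1}=Y^q-Y=-T$, and use subscripts $1,2$ for images under $i_1,i_2$. We have $f_W=\langle\cdot,y\rangle$, where $y$ is the global section of $-\mathcal M_0$ with expansion $1+\beta/T+\cdots$ at $\infty$.

Relation (4) gives $\sigma y=y\cdot(T-T_1)/(T-T_2)$, and $y$ specialises to $1$ on the diagonal. Hence $y(0)=X_1/X_2$ and $\beta=Y_1-Y_2$. Taking residues gives $f_W(v)=y(0)-\beta$ and $f_W(v_0)=-1$. Therefore
$$\varphi_\Phi=Y\otimes1-1\otimes Y-\frac{X\otimes1}{1\otimes X},$$
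which is Anderson's function.
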